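\documentclass[12pt]{elsarticle}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}\let\@evenfoot\@oddfoot}
\makeatother

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dee}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{A Necessary and Sufficient Condition for Global Existence in Semilinear Parabolic Equations without Convexity}
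\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996 Brezis, Cazenave, Martel and Ramiandrisoa characterised global existence for the Dirichlet problem for $u_t=\Delta u+f(u)$. When $f$ is non-decreasing and \emph{convex} and the underlying ODE blows up, there is a global classical solution exactly when there is a weak, possibly singular, steady state. Convexity is also the basis of their proof that no weak steady state exists beyond the extremal parameter, and of Martel's proof that solutions increasing in time blow up completely. We prove all three results for every non-negative, non-decreasing, locally Lipschitz $f$, on every smooth bounded domain and in every dimension. We also extend them to cooperative systems with arbitrary diffusion coefficients. The main step is a comparison principle which holds through singularities: a solution starting strictly below another stays bounded for as long as the larger one survives in the weak sense. It follows in addition that blow-up is complete if and only if the blow-up time is continuous at the initial datum, and that this is the generic case.
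\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns global existence and blow-up for non-negative solutions of
\[
(\text{P})\quad\left\{
\begin{array}{rlll}
u_t & = D\Delta u+f(u) & \text{in} & Q_T:=\Om\times (0,T),\\
u & = 0 & \text{on} & \p\Om\times (0,T),\\
u(x,0) & = u_0(x) & \text{in} & \Om,
\end{array}
\right.
\]
and their relation to the stationary problem
\[
(\text{E})\qquad -D\Delta w=f(w)\ \text{ in }\Om,\qquad w=0\ \text{ on }\p\Om .
\]
Here $\Om\subset\R^n$ is a smooth bounded domain, $u_0\ge 0$ is bounded, and $f\ge0$ is locally Lipschitz and non-decreasing. The unknown may have any number $m\ge1$ of components and $D$ is a positive diagonal matrix. The principal case is the scalar one, $m=1$ and $D=1$, and we describe the background in that setting.

The ODE $\dot\mu=f(\mu)$ has solutions which blow up in finite time if and only if
\begin{equation}
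\int^\infty\frac{\dee s}{f(s)}<\infty .\label{osgood}
\end{equation}
When (\ref{osgood}) fails, every solution of (P) is global. When it holds there are two lifespans to consider: the time $T_b(u_0)$ at which the classical solution becomes unbounded, and the time $T_c(u_0)\ge T_b(u_0)$ beyond which no weak continuation exists. Blow-up is called \emph{complete} if they coincide. They need not: for suitable supercritical powers in a ball there are solutions with $T_b<T_c=\infty$ \cite{GV97}.

We show in Theorem~\ref{thm:main} that, with no further condition on $f$,
\begin{equation}
u_0\le w_0,\quad u_0\not\equiv w_0\qquad\Longrightarrow\qquad T_b(u_0)\ge T_c(w_0).\label{avoid}
\end{equation}
So the smaller solution inherits none of the singularities through which the larger one passes. We deduce that, under (\ref{osgood}), problem (P) has a global classical solution if and only if (E) has a weak solution. Both are equivalent to the classical solvability of $-\Delta w=\theta f(w)$ for every $\theta\in(0,1)$; see Corollary~\ref{cor:global}. Complete blow-up is characterised in Corollary~\ref{cor:complete}.

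The link between (P) and (E) goes back to Fujita \cite{Fuj} for $f(u)=\e^u$. For \emph{convex} $f$ the equivalences just stated are due to Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. Complete blow-up and its relation to continuity of the blow-up time were studied by Baras and Cohen \cite{BC}, under hypotheses modelled on $u^p$; see also Lacey and Tzanetis \cite{LT} and \cite[Section~27]{QS}. Martel \cite{Mar} proved that, for every convex $f$, blow-up of solutions which increase in time is complete. Convexity enters this theory in two ways. It allows Jensen's inequality to be used in Kaplan's eigenfunction argument \cite{Kap}, as it still is in recent blow-up criteria \cite{CFL,MP}. More seriously, it supplies a bounded concave function $\Phi$ such that $\Phi(w)$ is a supersolution of a nearby problem whenever $w$ is a singular solution. That construction is unavailable for a general non-decreasing $f$, which can satisfy (\ref{osgood}) and yet be constant on arbitrarily long intervals.

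Without convexity the available results restrict the dimension, the domain or the growth of $f$. Galaktionov and V\'azquez \cite{GV95} characterised complete blow-up in one space dimension, and a priori bounds give complete blow-up under subcritical growth conditions \cite{QS}. The estimates of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} bound stable solutions of (E) for $n\le9$ if either $\Om$ or $f$ is convex, and Kumagai \cite{Kum} replaced convexity of $f$ by a generalised form of it. Such bounds are false for $n\ge10$. We know of no proof of (\ref{avoid}), or of the theorems of \cite{BCMR}, for general non-decreasing $f$. For systems, whose minimal steady states were studied in \cite{Mon}, we know of no general result of this kind even when the nonlinearities are convex.

Our starting point is the argument by which Laister, Robinson and Sier\.z\k{e}ga \cite{LRS} removed a concavity assumption from a non-uniqueness theorem of Fujita and Watanabe. They used the bound $S(t)\chi_B\ge\kappa\chi_B$ for the Dirichlet semigroup acting on the characteristic function of a ball. In effect this replaces the mean of a solution by its \emph{infimum} over $B$, and infima, unlike means, commute with every continuous non-decreasing $f$. Their bound disposes of the first use of convexity (Lemma~\ref{lem:kaplan}). For the second we take the infimum over all balls of a small radius at once, which turns a singular solution into a bounded function. To show that this function is a supersolution we need a semigroup estimate with no loss of a factor $\kappa<1$, although the balls must be pushed away from $\p\Om$. That estimate is Lemma~\ref{lem:key}. Extrema over moving balls are a familiar device in free boundary problems, following Caffarelli \cite{Caf} and Athanasopoulos, Caffarelli and Salsa \cite{ACS}. There they are handled by pointwise differential inequalities, whereas we work with the heat kernel.

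\section{Boundedness Below a Weak Solution}

Inequalities and infima of vectors are understood componentwise, and $\one=(1,\dots,1)$. Only two hypotheses are needed in this section.
\begin{itemize}
\item[(H1)] $\Om\subset\R^n$ ($n\ge1$) is a bounded domain of class $C^{2+\alpha}$, and $D={\rm diag}(a_1,\dots,a_m)$ with all $a_i>0$.
\item[(H2)] $f:[0,\infty)^m\to[0,\infty)^m$ is locally Lipschitz, and $f(\xi)\le f(\xi')$ whenever $\xi\le\xi'$.
\end{itemize}
We extend $f$ to $[0,\infty]^m$ by $f(\xi)=\sup_N f(\min\{\xi,N\one\})$. The extension is non-decreasing and commutes with increasing limits. Let $L^\infty_+$ be the set of non-negative elements of $L^\infty(\Om;\R^m)$ and put $\bar a=\max_ia_i$. We write $u_0\prec w_0$ if $u_0\le w_0$ a.e.\ and no component of $w_0-u_0$ vanishes a.e.

Let $S(t)$ be the Dirichlet heat semigroup on $\Om$, with kernel $K(x,z;t)$, and set
\[
\bS(t)={\rm diag}\big(S(a_1t),\dots,S(a_mt)\big),\qquad G=\int_0^\infty S(t)\dee t .
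\]
These operators act on arbitrary measurable functions with values in $[0,\infty]$. Let $\delta(x)={\rm dist}(x,\p\Om)$, and let $\varphi>0$ be a first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. If $\psi\in C^1(\Omb)$ vanishes on $\p\Om$ then $\psi/\delta$ extends continuously to $\Omb$. For $\psi=\varphi$ the extension is positive. We use three standard facts about the kernel.
\begin{itemize}
\item[(K1)] There are $C,c>0$ such that, for $x,z\in\Om$ and $0<t\le1$,
\[
K(x,z;t)\le C\delta(x)\delta(z)\,t^{-(n+2)/2}\e^{-c|x-z|^2/t};
\]
see \cite[Section 4.6]{Dav} and \cite{Zha}.
\item[(K2)] The function $H(x,z;t)=K(x,z;t)/(\delta(x)\delta(z))$ extends to a positive continuous function on $\Omb\times\Omb\times(0,\infty)$, and $H\le C\e^{-\lambda_1t}$ for $t\ge1$. (Continuity and decay follow from the eigenfunction expansion, since the $C^1$ norms of the normalised eigenfunctions grow polynomially. Positivity follows from Hopf's lemma and the semigroup law.)
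\item[(K3)] Let $\Gamma(x;t)=(4\pi t)^{-n/2}\e^{-|x|^2/4t}$ and let $\beta$ be a standard Brownian bridge in $\R^n$ on $[0,1]$. The Dirichlet heat kernel of an open set $O$ is the transition density of killed Brownian motion \cite[Chapter 2]{CZ}, so that
\[
K_O(x,z;t)=\Gamma(x-z;t)\,\mathbb P\big[(1-r)x+rz+\sqrt{2t}\,\beta(r)\in O\ \ \forall r\in[0,1]\big].
\]
\end{itemize}

For $u_0\in L^\infty_+$ set
\[
\mathcal F[v;u_0](t)=\bS(t)u_0+\int_0^t\bS(t-s)f(v(s))\dee s .
\]
The iterates $U^0=0$, $U^{j+1}=\mathcal F[U^j;u_0]$ are continuous on $\Om\times(0,\infty)$ and increase with $j$. Their limit $U=U(\cdot\,;u_0)$ takes values in $[0,\infty]^m$ and satisfies $U=\mathcal F[U;u_0]$ everywhere. Both $U$ and $f(U)$ are lower semicontinuous, and $U$ is non-decreasing in $u_0$.

\begin{definition}
A measurable $v\ge0$ is a \emph{supersolution} of (P) on $Q_T$ if $v\ge\mathcal F[v;u_0]$ a.e.\ in $Q_T$. It is a \emph{weak solution} if it is finite a.e.\ and equality holds. We set
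\begin{align*}
T_b(u_0)&=\sup\{T:\ U\text{ is bounded on }Q_T\},\\
T_c(u_0)&=\sup\{T:\ U\text{ is finite a.e.\ in }Q_T\}.
\end{align*}
A \emph{weak solution} of (E) is a measurable $w\ge0$, finite a.e., such that $a_iw_i=Gf_i(w)$ for each $i$.
\end{definition}

For (E) this is the usual $L^1$ notion of weak solution \cite{BCMR}. After modifying $w$ on a null set, the identity holds everywhere and $w$ and $f(w)$ are lower semicontinuous.

\begin{remark}\label{rem:basic}
(a) By induction on $j$, every supersolution lies above $U$ a.e. Hence $T_c(u_0)$ is the longest possible lifespan of a weak solution. Bounded weak solutions are unique and classical, so $T_b(u_0)>0$ is the classical existence time, and $U$ is continuous from $(0,T_b)$ into $C^1(\Omb)$ (see \cite{QS}).

(b) Let $\tau>0$, $v_0\in L^\infty_+$ and $v_0\le U(\tau;u_0)$. By the semigroup law $U(\tau+\cdot\,;u_0)$ is a supersolution with datum $v_0$. Therefore
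\begin{equation}
T_c(u_0)\le\tau+T_c(v_0).\label{shift}
\end{equation}

(c) If $U_i(x,t)<\infty$ at one point $(x,t)$, then for every $T<t$
\begin{equation}
\int_0^T\!\!\int_\Om f_i(U)\,\delta<\infty,\qquad \sup_{0<s\le T}\int_\Om U_i(s)\,\delta<\infty .\label{integrable}
\end{equation}
The first bound follows from the positivity in (K2), and the second on integrating $U=\mathcal F[U;u_0]$ against $\varphi$. Thus (\ref{integrable}) holds for all $i$ when $T<T_c$, while at each time $t>T_c$ some component of $U(t)$ is infinite throughout $\Om$.
\end{remark}

We now define the moving balls. Choose $\sigma>0$ such that the signed distance to $\p\Om$ is $C^2$ on the closed $2\sigma$-neighbourhood of $\p\Om$. Fix a $C^1$ vector field $X$ on $\R^n$, with $|X|\le3$ and Lipschitz constant at most $L$, where $L\ge1$, such that $X=3\nabla\delta$ on $\{z\in\Om:\delta(z)<\sigma\}$. For all sufficiently small $\eps>0$, all $z\in\Om$ and all $|h|\le2$,
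\begin{equation}
z':=z+\eps(X(z)+h)\in\Om\qquad\text{and}\qquad\delta(z')\ge(1-5\eps/\sigma)\,\delta(z).\label{inward}
\end{equation}
Indeed, if $\delta(z)<\sigma$ then by Taylor's formula the signed distance of $z'$ is at least $\delta(z)+\eps-C\eps^2\ge\delta(z)$. If $\delta(z)\ge\sigma$ we simply use $|z'-z|\le5\eps$.

For $x\in\Om$ let $B^\eps(x)$ be the closed ball of radius $\eps$ centred at $x+\eps X(x)$. For lower semicontinuous $g:\Om\to[0,\infty]$ define
\[
g_\eps(x)=\min_{B^\eps(x)}g ,
\]
which is again lower semicontinuous. By (\ref{inward}) we have $\delta\ge\eps$ on $B^\eps(x)$, and so
\begin{equation}
\sup_\Om g_\eps\le C\eps^{-n-1}\int_\Om g\,\delta .\label{bounded}
\end{equation}
If $v$ is vector-valued then $v_\eps(x)\le v(y)$ for every $y\in B^\eps(x)$. Hence (H2) gives
\begin{equation}
f(v_\eps)\le\big(f(v)\big)_\eps .\label{commute}
\end{equation}
This takes the place of Jensen's inequality. It remains to commute the operation $g\mapsto g_\eps$ with the semigroup. Put
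\[
M=4nL,\qquad \rho=\frac1{4n(L+M)},\qquad \La=1+\eps(L+M).
\]

\begin{lemma}\label{lem:key}
Assume {\rm (H1)} and let $T,\eta>0$. There is $\eps_0=\eps_0(\Om,T,\eta)>0$ with the following property. If $0<\eps<\eps_0$ and $g:\Om\to[0,\infty]$ is lower semicontinuous, then $\int_\Om g_\eps\delta\le2\int_\Om g\delta$ and
\begin{equation}
[S(t)g_\eps](x)\le\La^2[S(\La^2t)g](y)+\eta\,\delta(x)\int_\Om g\,\delta\label{key}
\end{equation}
for all $x\in\Om$, $y\in B^\eps(x)$ and $0<t\le T$.
\end{lemma}

\begin{proof}
All constants and smallness conditions below are independent of $x$, $y$ and $g$. Write $y=x+\eps X(x)+\eps\omega$ with $|\omega|\le1$. Let $\Pi$ be the nearest point projection of $\R^n$ onto the closed unit ball, and define
\[
\Psi(z)=z+\eps X(z)+\eps\,\Pi\big(\omega+M(z-x)\big).
\]
Then $\Psi(x)=y$, and for $z\in\Om$ we have $\Psi(z)\in B^\eps(z)\subset\Om$, so that
\begin{equation}
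g_\eps(z)\le g(\Psi(z)).\label{pull}
\end{equation}
The map $\Psi-{\rm id}$ has Lipschitz constant at most $\La-1$. Thus $\Psi$ is $\La$-Lipschitz and, for small $\eps$, injective. Its Jacobian satisfies, a.e.,
\[
J(z)=1+\eps\,{\rm div}X(z)+\eps M({\rm div}\,\Pi)\big(\omega+M(z-x)\big)+O(\eps^2).
\]
Here ${\rm div}\,\Pi(p)=n$ for $|p|<1$ and ${\rm div}\,\Pi(p)=(n-1)/|p|$ for $|p|>1$. In particular $J=1+O(\eps)$.

We claim that, for $0<t\le T$ and a.e.\ $z\in\Om$,
\begin{equation}
K(x,z;t)\le\La^2J(z)K(y,\Psi(z);\La^2t)+\frac\eta2\,\delta(x)\delta(z).\label{kernel}
\end{equation}
The lemma follows from this. Indeed, (\ref{inward}) gives $\delta(z)\le2\delta(\Psi(z))J(z)$ for small $\eps$, so $\int_\Om(g\circ\Psi)\delta\le2\int_\Om g\delta$. With (\ref{pull}) this is the first assertion. Multiplying (\ref{kernel}) by $g(\Psi(z))$, integrating and changing variables gives (\ref{key}).

\emph{Step 1: a local inequality with no error term.} Let $O=\Om\cap B_\rho(x)$. We show that for all $t>0$ and a.e.\ $z\in O$,
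\begin{equation}
K_O(x,z;t)\le\La^2J(z)K(y,\Psi(z);\La^2t).\label{local}
\end{equation}
For $z\in O$ the point $p=\omega+M(z-x)$ has $|p|\le1+M\rho$. Hence ${\rm div}\,\Pi(p)\ge(n-1)(1-M\rho)\ge n-\frac32$, and for small $\eps$
\begin{align*}
\La^{2-n}J(z)&\ge1+\eps\Big[\big(n-\tfrac32\big)M-nL-(n-2)(L+M)\Big]-C\eps^2\\
&=1+2L\eps-C\eps^2\ \ge\ 1 .
\end{align*}
Since $|y-\Psi(z)|\le\La|x-z|$, it follows that
\begin{equation}
\La^2J(z)\,\Gamma(y-\Psi(z);\La^2t)\ge\La^{2-n}J(z)\,\Gamma(x-z;t)\ge\Gamma(x-z;t).\label{gauss}
\end{equation}
To compare the probabilities in (K3) we use the same bridge for both paths:
\begin{align*}
\gamma(r)&=(1-r)x+rz+\sqrt{2t}\,\beta(r),\\
\tilde\gamma(r)&=(1-r)y+r\Psi(z)+\La\sqrt{2t}\,\beta(r).
\end{align*}
Suppose that $\gamma$ stays in $O$. Then $|\sqrt{2t}\,\beta(r)|\le2\rho$ and $|X(x)-X(\gamma(r))|\le L\rho$. Moreover
\[
\tilde\gamma(r)-\gamma(r)=\eps X(x)+\eps\omega+r\big[(\Psi(z)-z)-(\Psi(x)-x)\big]+(\La-1)\sqrt{2t}\,\beta(r),
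\]
and the term in square brackets has length at most $\eps(L+M)\rho$. Thus
\[
\tilde\gamma(r)=\gamma(r)+\eps\big(X(\gamma(r))+h(r)\big),\qquad |h(r)|\le1+L\rho+3(L+M)\rho\le2 .
\]
By (\ref{inward}), $\tilde\gamma$ stays in $\Om$. Together with (K3) and (\ref{gauss}) this proves (\ref{local}).

\emph{Step 2: short times.} For $t_1\in(0,1]$ let
\[
\vartheta(t_1)=\sup_{0<t\le t_1}t^{-(n+2)/2}\e^{-c\rho^2/4t},
\]
which tends to zero with $t_1$. Let $t\le t_1$. If $|z-x|\ge\rho/2$ then (K1) gives $K(x,z;t)\le C\vartheta(t_1)\delta(x)\delta(z)$.

For $|z-x|<\rho/2$, let $Z$ be Brownian motion with generator $\Delta$ started at $x$, and let $\tau$ be its exit time from $O$. By the strong Markov property, for a.e.\ such $z$,
\[
K(x,z;t)-K_O(x,z;t)=\mathbb E\big[K(Z_\tau,z;t-\tau);\ \tau<t,\ Z_\tau\in\Om\big].
\]
On this event $Z_\tau\in\p B_\rho(x)$, so $|Z_\tau-z|\ge\rho/2$. By (K1), and because $\varphi$ is superharmonic and comparable to $\delta$, the expectation is at most
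\[
C\vartheta(t_1)\delta(z)\,\mathbb E[\varphi(Z_\tau)]\le C\vartheta(t_1)\delta(z)\varphi(x)\le C'\vartheta(t_1)\delta(x)\delta(z).
\]
We fix $t_1$, independently of $\eps$, so that both errors are at most $\frac\eta2\delta(x)\delta(z)$. In view of (\ref{local}), this gives (\ref{kernel}) for $t\le t_1$.

\emph{Step 3: the remaining times.} For $t_1\le t\le T$, (\ref{inward}) gives
\[
\La^2J(z)K(y,\Psi(z);\La^2t)\ge(1-C\eps)\,\delta(x)\delta(z)\,H(y,\Psi(z);\La^2t).
\]
We have $|y-x|\le4\eps$ and $|\Psi(z)-z|\le4\eps$. By (K2), $H$ is bounded and uniformly continuous on $\Omb\times\Omb\times[t_1,2T]$. So for small $\eps$ the right-hand side is at least $\delta(x)\delta(z)(H(x,z;t)-\eta/2)$, which is (\ref{kernel}).
\end{proof}

The reason that nothing is lost in Step~1 is a count of dimensions. If $y$ lies on the boundary of $B^\eps(x)$, the constraint $\Psi(z)\in B^\eps(z)$ still allows $\Psi$ to stretch the $n-1$ tangential directions by nearly $\La$. Time is stretched by $\La^2$. Space-time volume therefore grows by nearly $\La^{n+1}$, while the Gaussian loses at most the factor $\La^{n}$. The surplus pays for the distortion caused by $X$.

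With this estimate the comparison principle (\ref{avoid}) follows quickly.

\begin{theorem}\label{thm:main}
Assume {\rm (H1)} and {\rm (H2)}. If $u_0,w_0\in L^\infty_+$ and $u_0\prec w_0$, then
\[
T_b(u_0)\ge T_c(w_0),
\]
and the inequality is strict if $T_c(w_0)<\infty$.
\end{theorem}

\begin{proof}
Write $W=U(\cdot\,;w_0)$. We first prove the non-strict inequality when $u_0\in C^1(\Omb)$ vanishes on $\p\Om$ and $w_0=u_0+2b\varphi\one$ for some $b>0$.

Let $0<T<T_1<T_c(w_0)$. By (\ref{integrable}),
\[
A:=\max_i\Big(\int_\Om w_{0,i}\,\delta+\int_0^{T_1}\!\!\int_\Om f_i(W)\,\delta\Big)<\infty .
\]
Choose $\eta>0$ such that
\begin{equation}
\eta A\delta\le b\,\e^{-\lambda_1\bar aT}\varphi\quad\text{in }\Om .\label{eta}
\end{equation}
Next fix $\eps<\eps_0(\Om,\bar aT,\eta)$ so small that $\La^2T\le T_1$ and
\begin{equation}
(w_0)_\eps\ge\La^2(u_0+b\varphi\one).\label{data}
\end{equation}
This is possible by (\ref{inward}), because $w_0/\delta$ is bounded and uniformly continuous and $\varphi/\delta$ has a positive lower bound. Define
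\[
V(t)=\big(W(\La^2t)\big)_\eps,\qquad 0<t\le T .
\]
The function $V$ is lower semicontinuous, and it is bounded by (\ref{integrable}) and (\ref{bounded}). We check that it is a supersolution with datum $u_0$.

Fix $i$ and $(x,t)\in Q_T$, and choose $y\in B^\eps(x)$ with $V_i(x,t)=W_i(y,\La^2t)$. By (\ref{data}) and Lemma~\ref{lem:key},
\begin{align*}
[S(a_it)u_{0,i}](x)+b\,\e^{-\lambda_1a_it}\varphi(x)&\le\La^{-2}[S(a_it)(w_{0,i})_\eps](x)\\
&\le[S(a_i\La^2t)w_{0,i}](y)+\eta\delta(x)\int_\Om w_{0,i}\,\delta .
\end{align*}
By (\ref{commute}), Lemma~\ref{lem:key} with $g=f_i(W(\La^2s))$, and the substitution $s'=\La^2s$,
\begin{multline*}
\int_0^t[S(a_i(t-s))f_i(V(s))](x)\dee s\\
\le\int_0^{\La^2t}[S(a_i(\La^2t-s'))f_i(W(s'))](y)\dee s'+\eta\delta(x)\int_0^{T_1}\!\!\int_\Om f_i(W)\,\delta .
\end{multline*}
Adding the two inequalities and using $W=\mathcal F[W;w_0]$ and (\ref{eta}), we obtain
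\[
\mathcal F[V;u_0]_i(x,t)\le W_i(y,\La^2t)+\eta A\delta(x)-b\,\e^{-\lambda_1\bar aT}\varphi(x)\le V_i(x,t).
\]
Hence $U(\cdot\,;u_0)\le V$ on $Q_T$, and $T_b(u_0)\ge T$. Letting $T\uparrow T_c(w_0)$ settles the special case.

Now let $u_0\prec w_0$ be arbitrary, write $u=U(\cdot\,;u_0)$, and fix $0<\tau<T_b(w_0)$. Since $f(W)\ge f(u)$, (K2) provides $b>0$ such that
\[
W(\tau)-u(\tau)\ge\bS(\tau)(w_0-u_0)\ge3b\varphi\one .
\]
By continuity in $C^1(\Omb)$ there is $\tau'\in(0,\tau)$ with $W(\tau')\ge u(\tau)+2b\varphi\one$. The special case and (\ref{shift}) yield
\[
T_b(u_0)-\tau=T_b(u(\tau))\ge T_c\big(u(\tau)+2b\varphi\one\big)\ge T_c(w_0)-\tau',
\]
which gives both assertions.
\end{proof}

The next result contains the two statements which \cite{BCMR} obtained from the concave change of unknown. The constant in (ii) does not depend on $f$.

\begin{theorem}\label{thm:stationary}
Assume {\rm (H1)} and {\rm (H2)}, and let $w$ be a weak solution of {\rm (E)}.
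\begin{itemize}
\item[{\rm (i)}] We have $T_b(0)=\infty$, and $T_b(u_0)=\infty$ for every $u_0\in L^\infty_+$ with $u_0\prec w$. If $m=1$ it suffices that $u_0\le w$.
\item[{\rm (ii)}] For every $\theta\in(0,1)$, problem {\rm (E)} with $\theta f$ in place of $f$ has a classical solution $v\ge0$ such that
\[
\|v_i\|_{L^\infty(\Om)}\le C(\Om,\theta)\int_\Om w_i\,\delta<\infty,\qquad i=1,\dots,m.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $w=\int_0^\infty\bS(s)f(w)\dee s$, we have $w=\bS(t)w+\int_0^t\bS(s)f(w)\dee s$ for every $t>0$. So $w$ is a supersolution for every bounded datum $w_0\le w$, and $T_c(w_0)=\infty$. If $u_0\prec w$, apply Theorem~\ref{thm:main} with $w_0=\min\{w,u_0+\one\}$. When $m=1$ the only other possibility is $u_0=w$, and then $w$ is a bounded steady state.

For $u_0=0$, note that any component which vanishes identically for $w$ also does so for $U(\cdot\,;0)\le w$. Deleting these components leaves either nothing or a system which satisfies (H2) and has $0\prec w$.

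(ii) Let $g\ge0$ be lower semicontinuous and put $A=\int_\Om g\delta$. By (K2) there is $c_0=c_0(\Om)>0$ with $Gg\ge2c_0A\delta$. In particular $A<\infty$ if $Gg$ is finite somewhere, which we assume; then $\int_\Om(Gg)\varphi=\lambda_1^{-1}\int_\Om g\varphi$ is finite too. For small $\eps$ and $y\in B^\eps(x)$, (\ref{inward}) gives $Gg(y)\ge c_0A\delta(x)$.

Take $T\ge1$ and $\eps<\eps_0(\Om,T,\eta)$. Integrate (\ref{key}) over $(0,T)$, and for $t>T$ use (K2) and $\int_\Om g_\eps\delta\le2A$. This gives
\[
[Gg_\eps](x)\le[Gg](y)+\big(\eta T+C\e^{-\lambda_1T}\big)A\delta(x),\qquad y\in B^\eps(x).
\]
Choose first $T$ and then $\eta$ so that $\eta T+C\e^{-\lambda_1T}\le(\theta^{-1}-1)c_0$. We obtain an $\eps=\eps(\Om,\theta)$ for which
\[
\theta\,Gg_\eps\le(Gg)_\eps .
\]
Taking $g=f_i(w)$ and using (\ref{commute}), we find $\theta Gf_i(w_\eps)\le a_i(w_i)_\eps$ for each $i$. The iteration $v^0=0$, $v_i^{j+1}=a_i^{-1}\theta Gf_i(v^j)$ therefore increases to a solution $v\le w_\eps$. The bound follows from (\ref{bounded}), and $v$ is classical by elliptic regularity.
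\end{proof}

\section{Global Existence and Complete Blow-Up}

For the converse statements $f$ must be able to produce blow-up. Let $\one_I\in\R^m$ be the indicator vector of a set $I\subset\{1,\dots,m\}$.
\begin{itemize}
\item[(H3)] The ODE $\dot\mu=f(\mu)$ has a non-negative solution which blows up in finite time.
\item[(H4)] For every non-empty proper subset $I\subset\{1,\dots,m\}$ there is $j\notin I$ such that $f_j(N\one_I)\to\infty$ as $N\to\infty$.
\end{itemize}
For $m=1$, (H3) is the condition (\ref{osgood}) and (H4) is vacuous. For $f(u_1,u_2)=(g_1(u_2),g_2(u_1))$, (H4) says that $g_1$ and $g_2$ are unbounded.

We quote the semigroup bound of Laister, Robinson and Sier\.z\k{e}ga in the case of the Laplacian.

\begin{lemma}{\rm\cite[Lemma 2.4]{LRS}.}\label{lem:LRS}
Let $B$ be an open ball of radius $r<1$ such that the concentric ball of radius $3r$ lies in $\Om$. There is $\kappa>0$ such that $S(t)\chi_B\ge\kappa\chi_B$ for $0<t\le r^2/8$.
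\end{lemma}

It yields the a priori bound which, for convex $f$, comes from Kaplan's argument. The first half of the proof is the subsolution construction of \cite{LRS}, carried out near infinity instead of near zero.

\begin{lemma}\label{lem:kaplan}
Assume {\rm (H1)--(H4)}. For every $\tau>0$ there is $C_\tau$, independent of $u_0\in L^\infty_+$, such that
\[
\max_i\int_\Om U_i(t;u_0)\,\delta\le C_\tau\qquad\text{whenever }t\ge0\text{ and }t+\tau<T_c(u_0).
\]
\end{lemma}

\begin{proof}
Fix $B$, $r$ and $\kappa$ as in Lemma~\ref{lem:LRS}, and put $t_0=r^2/(8\bar a)$ and $h=\min\{t_0/2,\tau/(m+1)\}$. We first show that
\begin{equation}
T_c(N\chi_B\one)\le h\quad\text{for all large }N.\label{fast}
\end{equation}
Let $\mu^0=0$ and $\mu^{j+1}(t)=\kappa N\one+\kappa\int_0^tf(\mu^j(s))\dee s$. We have $f(\xi\chi_B)\ge f(\xi)\chi_B$ for every $\xi\ge0$. So by Lemma~\ref{lem:LRS} and induction, the iterates for the datum $N\chi_B\one$ satisfy $U^j(t)\ge\mu^j(t)\chi_B$ for $t\le t_0$. Hence $U(t)\ge\mu(t)\chi_B$, where $\mu=\lim_j\mu^j$ is non-decreasing in $t$.

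Let $\nu$ be the solution in (H3), with blow-up time $t^*$, and choose $t'\in[0,t^*)$ with $t^*-t'<\kappa h$. If $\kappa N\one\ge\nu(t')$, comparison of Picard iterates gives $\mu(t)\ge\nu(t'+\kappa t)$ for as long as the latter exists. Thus some component of $U$ is infinite on $B\times[h,t_0]$, which proves (\ref{fast}).

Suppose now that the lemma is false. Then there are an index $i$, data $u_0^k$ and times $t_k$ with $t_k+\tau<T_c(u_0^k)$, such that $V^k(s):=U(t_k+s;u_0^k)$ satisfies $\int_\Om V_i^k(0)\delta\to\infty$. Since $V^k_i(s)\ge S(a_is)V^k_i(0)$, (K2) shows that $V_i^k\to\infty$ uniformly on $B\times[h,\tau]$.

Assume that the components in a set $I$ of cardinality $l<m$ tend to infinity uniformly on $B\times[lh,\tau]$, and take $j\notin I$ as in (H4). By Lemma~\ref{lem:LRS},
\[
V_j^k\ge\kappa h\inf_{B\times[lh,\tau]}f_j(V^k)\to\infty\qquad\text{on }B\times[(l+1)h,\tau].
\]
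By induction every component of $V^k(mh)$ tends to infinity uniformly on $B$. For large $k$, (\ref{shift}) and (\ref{fast}) then give $T_c(u_0^k)\le t_k+mh+h\le t_k+\tau$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:stationary} this gives the characterisation of global existence.

\begin{corollary}\label{cor:global}
Under {\rm (H1)--(H4)}, each of the following statements implies the others:
\begin{itemize}
\item[{\rm (i)}] {\rm (P)} has a global classical solution for some $u_0\in L^\infty_+$;
\item[{\rm (ii)}] {\rm (P)} has a global weak solution for some $u_0\in L^\infty_+$;
\item[{\rm (iii)}] {\rm (E)} has a weak solution;
\item[{\rm (iv)}] for every $\theta\in(0,1)$, {\rm (E)} with $\theta f$ in place of $f$ has a non-negative classical solution.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and by Theorem~\ref{thm:stationary}, (iii) implies both (i) and (iv).

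If (ii) holds then $T_c(0)=\infty$. For $u_0=0$ the iterates satisfy $U^{j+1}(t)=\int_0^t\bS(s)f(U^j(t-s))\dee s$, so they and $U$ are non-decreasing in $t$. By Lemma~\ref{lem:kaplan}, $w=\lim_{t\to\infty}U(t;0)$ is finite a.e. By monotone convergence $w=\int_0^\infty\bS(s)f(w)\dee s$. This is (iii).

If (iv) holds, the iteration at the end of the proof of Theorem~\ref{thm:stationary} produces minimal solutions $w^\theta$, which are bounded and increase with $\theta$. For $\theta\ge\frac12$, $w^\theta$ is a global supersolution of (P) with nonlinearity $f/2$ and datum $w^\theta$. Lemma~\ref{lem:kaplan}, applied to $f/2$ at $t=0$, bounds $\int_\Om w^\theta_i\delta$ independently of $\theta$. The limit as $\theta\uparrow1$ is therefore a weak solution of (E).
\end{proof}

In particular, replace $f$ by $\lambda f$, and let $\lambda^*\in(0,\infty]$ be the supremum of those $\lambda$ for which (E) is classically solvable. For finite $\lambda\le\lambda^*$, including the endpoint, the solution of (P) starting from zero is global and classical. For $\lambda>\lambda^*$ there is no weak steady state, and $T_c(u_0)<\infty$ for every $u_0$.

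Finally we turn to complete blow-up. We regard $T_b$ and $T_c$ as maps from $L^\infty_+$, with the norm topology, to $(0,\infty]$.

\begin{corollary}\label{cor:complete}
Assume {\rm (H1)} and {\rm (H2)}.
\begin{itemize}
\item[{\rm (i)}] If $u_0\prec U(t;u_0)$ for all small $t>0$ then $T_b(u_0)=T_c(u_0)$. In particular, for $m=1$, a solution which is non-decreasing in time can only blow up completely.
\item[{\rm (ii)}] In any family of data totally ordered by $\prec$, at most countably many have $T_b<T_c$.
\item[{\rm (iii)}] Suppose also that {\rm (H3)} and {\rm (H4)} hold. If $0\prec u_0$ then
\[
T_c(u_0)=\lim_{\theta\uparrow1}T_b(\theta u_0),
\]
and $T_b(u_0)=T_c(u_0)$ if and only if $T_b$ is continuous at $u_0$. The data with $T_b=T_c$ form a residual subset of $L^\infty_+$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:main} and (\ref{shift}), $T_b(u_0)\ge T_c(U(t;u_0))\ge T_c(u_0)-t$ for all small $t>0$. If $m=1$ and $U$ is non-decreasing in time, then either the hypothesis holds or $U$ is constant on an initial time interval, and hence stationary.

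(ii) By Theorem~\ref{thm:main} the open intervals $(T_b,T_c)$ belonging to different members of the family are disjoint.

(iii) Since $f$ is locally Lipschitz, continuous dependence shows that $T_b$ is lower semicontinuous. We claim that $T_c$ is upper semicontinuous. Suppose that $u_0^k\to u_0$ and $T_c(u_0^k)>T$ for all $k$, and let $v=\liminf_kU(\cdot\,;u_0^k)$. Then $f(v)\le\liminf_kf(U(\cdot\,;u_0^k))$, so by Fatou's lemma $v$ is a supersolution with datum $u_0$. By Lemma~\ref{lem:kaplan} and Fatou's lemma again, $\int_\Om v_i(t)\delta\le C_{T-t}$ for $t<T$. Hence $T_c(u_0)\ge T$, which proves the claim.

For every sequence $u_0^k\to u_0$ we therefore have
\[
T_b(u_0)\le\liminf_{k\to\infty}T_b(u_0^k)\le\limsup_{k\to\infty}T_b(u_0^k)\le T_c(u_0).
\]
If $0\prec u_0$ and $0<\theta<1$, then $T_b(\theta u_0)\ge T_c(u_0)$ by Theorem~\ref{thm:main}. The formula and the equivalence follow. Lastly, a semicontinuous function on a complete metric space is continuous on a residual set, and $\{u_0:0\prec u_0\}$ is open and dense in $L^\infty_+$.
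\end{proof}

\section{Concluding Remarks}

The correspondence between global solutions and weak steady states, and the instability of incomplete blow-up, turn out to depend on the monotonicity of $f$ and not on its convexity. The proofs used (a) the inequality (\ref{commute}) between $f$ and infima; (b) the integral formulation of (P); (c) a vector field pointing into $\Om$, together with the Gaussian form of the kernel at small scales; and (d) the lower bound of \cite{LRS} on characteristic functions. Lemma~\ref{lem:key} involves no nonlinearity at all, which is why systems with unequal diffusion coefficients required no new idea.

Several extensions are left open. The field $X$ exists in Lipschitz domains, but there (\ref{inward}) would have to be proved with $\varphi$ in place of $\delta$. For operators with variable coefficients one would need a substitute for the explicit formula (K3). For $(-\Delta)^s$ the count made after Lemma~\ref{lem:key} leaves a surplus $\La^{2s-1}$, which suggests that the method may apply when $s>1/2$. If $f$ is not monotone then (\ref{commute}) is lost, and we do not know whether a version of Theorem~\ref{thm:main} survives in general domains.

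\end{document}
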